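\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\ta}{\tau}
\newcommand{\ze}{\zeta}
\newcommand{\om}{\omega}
\newcommand{\os}{\omega^{\star}}
\newcommand{\ol}{\overline}
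\newcommand{\ord}{\operatorname{ord}}
\renewcommand{\Im}{\operatorname{Im}}

\title{On the closed ideals of analytic Gevrey algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every closed ideal in an analytic Gevrey algebra on the unit disc is determined by its inner factor and its orders of vanishing on the circle. The result holds for all strong weight functions, in the Beurling and in the Roumieu case.
\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Beurling and Rudin \cite{Rudin57}, a closed ideal of the disc algebra can be recovered from two invariants: the greatest common inner divisor of its elements and their common zeros on the unit circle $\T$. For functions which are smooth up to the boundary, the zeros on $\T$ must be counted with multiplicity. Let $A^\infty$ be the algebra of holomorphic functions on the unit disc $\D$ all of whose derivatives extend continuously to $\ol\D$. We write $\ord_\la f\in\N\cup\{\infty\}$ for the order of vanishing of $f\in A^\infty$ at $\la\in\ol\D$. If $I$ is a non-zero ideal in a subalgebra $\cA$ of $A^\infty$, we put $\ord_\la I:=\min_{f\in I}\ord_\la f$ and denote by $\theta_I$ the greatest common inner divisor of the non-zero elements of $I$. The ideal is called \emph{standard} if
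\begin{equation}\label{standard}
 I=\big\{g\in\cA : g\in\theta_I H^\infty \text{ and } \ord_\ze g\ge \ord_\ze I \text{ for all }\ze\in\T\big\}.
\end{equation}

\begin{theorem}[Taylor and Williams \cite{TW70}]\label{thm:TW}
Every non-zero closed ideal of $A^\infty$ is standard.
\end{theorem}

Analogous descriptions are known for many algebras of finite smoothness; we mention the work of Korenblum \cite{Korenblum72}, Matheson \cite{Matheson78}, Shamoyan \cite{Shamoyan94}, and Bouya \cite{Bouya08}. Such a description cannot be taken for granted: Esterle \cite{Esterle94} showed that the ideal structure of the algebra of absolutely convergent Taylor series is much more complicated.

This paper is concerned with the algebras below $A^\infty$. For $s>1$, the \emph{analytic Gevrey algebra} of Roumieu type $\cA^{\{s\}}$, respectively of Beurling type $\cA^{(s)}$, consists of all $f\in A^\infty$ such that
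\[
 \sup_{p\in\N}\,\sup_{z\in\D}\frac{|f^{(p)}(z)|}{h^p\,p!^s}<\infty
\]
for some, respectively all, $h>0$. These algebras contain non-zero functions with boundary zeros of infinite order precisely if $s>2$.

\begin{question}\label{Q}
Is every non-zero closed ideal of an analytic Gevrey algebra standard?
\end{question}

The problem is recorded in the 1984 collection \cite{HHN84} under the title \emph{Closed ideals in the analytic Gevrey class}. For $s\le2$ it is elementary, since then non-zero functions have only finitely many zeros, all of finite order. For $s>2$ we are not aware of a solution that covers arbitrary ideals. One difficulty is the structure of the sets $E\subseteq\T$ on which a non-zero Gevrey function can be flat. They were characterized by Hru\v{s}\v{c}\"ev \cite{Hruscev77}, whose condition asks for an integrable majorant of $\operatorname{dist}(\cdot,E)^{-1/(s-1)}$ satisfying a nonlinear integral inequality. The distance to $E$ alone does not tell how small a flat function has to be.

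We answer Question~\ref{Q} in the affirmative, with no restriction on the zeros or on the inner factor. The proof works for the algebras $\cA^{\{\om\}}$ and $\cA^{(\om)}$ of functions whose Taylor coefficients decay like $e^{-c\,\om(k)}$ for some, respectively all, $c>0$; see Section~\ref{sec:spaces}.

\begin{theorem}\label{main}
Let $\om$ be a strong weight function. Then every non-zero closed ideal of $\cA^{\{\om\}}$ and of $\cA^{(\om)}$ is standard.
\end{theorem}

The Gevrey algebras correspond to $\om(t)=t^{1/s}$. The theorem also covers all strongly regular Denjoy--Carleman classes, and weights like $(\log t)^s$, $s>1$, which come close to $A^\infty$. Since the polynomials are dense, it describes all closed subspaces invariant under multiplication by $z$. In the Beurling case it implies that every closed ideal is topologically generated by one function.

Our starting point is the mechanism behind the extension theorem of Rainer and Schindl \cite{RS19}, which builds on Dyn'kin \cite{Dynkin80} and on Chaumat and Chollet \cite{CC94}. There, at distance $y$ from a compact set, an ultrajet is replaced by a Taylor polynomial whose degree is a counting function of $y$. The error decays like $\exp(-c\,\os(y))$, where $\os$ is a conjugate of the weight, and it absorbs the growth $\exp(\ep\,\os(y))$ of the cut-off functions. Holomorphic cut-off functions do not exist, but the resolvent $(\la-z)^{-1}$ has the same growth, and we play Taylor polynomials of variable degree against it. Given $g$ in the right-hand side of \eqref{standard} and a functional $\phi$ annihilating $I$, this bounds the function
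\[
 H(\la)=\phi\Big(\frac{g}{\la-z}\Big)
\]
outside the disc, down to a critical distance from $\T$. This distance depends on $g$ and takes over the role of the size of the Whitney cubes.

Inside the disc we only know that $H$ belongs to the Smirnov class. The main new step is to show that $\rho=\log^+|H|/\log(1/|g|)$, suitably normalized, satisfies on $\T$ a \emph{sublinear} inequality
\[
 \rho\le C(1+M\rho)^q,\qquad q<1,
\]
where $M$ is the maximal operator of the measure $\log(1/|g|)\,dx$. Hence $\rho$ is bounded, and then a contraction argument gives $H=0$. No description of the zero sets is needed.

The transform $H$ is the classical Carleman transform; cf.\ \cite{Domar75}. Scales determined by $\log(1/|g|)$ are in the spirit of \cite{Hruscev77}. The selection argument in Lemma~\ref{lem:local} is modeled on Domar's proof \cite{Domar57} of the Levinson--Sj\"oberg theorem. Weak type estimates for the maximal operator of a supersolution are a known tool for sublinear integral inequalities; see Quinn and Verbitsky \cite{QV17}.

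Section~\ref{sec:spaces} introduces the weights and the algebras. The Taylor polynomials of variable degree are studied in Section~\ref{sec:more}, and Section~\ref{sec:sublinear} contains the two sublinear estimates. In Section~\ref{sec:synthesis} we prove Theorem~\ref{main} and derive its consequences.

\section{Algebras of holomorphic functions and their ideals}\label{sec:spaces}

\subsection{Weight functions}

As in \cite{BMT90,RS19}, a \emph{weight function} is a continuous increasing $\om:[0,\infty)\to[0,\infty)$ with $\om(0)=0$ such that $t\mapsto\om(e^t)$ is convex and
\[
 \om(2t)=O(\om(t)),\qquad \om(t)=O(t),\qquad \log t=o(\om(t))\qquad\text{as }t\to\infty.
\]
It is \emph{strong} if there is $C\ge1$ with
\begin{equation}\label{strong}
 \int_1^\infty\frac{\om(tu)}{u^2}\,du\le C\om(t)+C,\qquad t>0.
\end{equation}
In that case the left-hand side of \eqref{strong} is a concave strong weight function, and its quotient with $\om$ is bounded above and below for large $t$; see \cite[Proposition 1.3]{MT88}. Both weights define the same algebras. So \emph{we assume that $\om$ is strong and concave}. Then $\om$ is subadditive and $\om(t)/t$ decreases to $0$.

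\begin{lemma}\label{lem:K}
There is $K\ge2$ such that
\begin{equation}\label{K}
 \om(Kt)\le \tfrac K2\,\om(t)\quad\text{for all large }t.
\end{equation}
\end{lemma}

\begin{proof}
By concavity, $\om(tu)\ge\frac uK\om(Kt)$ for $1\le u\le K$. So \eqref{strong} yields $\frac{\log K}{K}\om(Kt)\le2C\om(t)$ for large $t$. Take $K=e^{4C}$.
\end{proof}

We fix $K$ and put $\be:=\log_2K\ge1$. Note that \eqref{K} persists, with the same $K$, if $\om$ is multiplied by a positive constant.

\subsection{The algebras $\cA^{\{\om\}}$ and $\cA^{(\om)}$}

For $c>0$ let $\cA_c$ be the space of all $f=\sum_{k\ge0}a_kz^k$ with
\[
 \|f\|_c:=\sum_{k\ge0}|a_k|\,e^{c\,\om(k)}<\infty.
\]
It is a Banach algebra, continuously embedded in $A^\infty$. We define
\[
 \cA^{\{\om\}}:=\operatorname{ind}_{c>0}\cA_c,\qquad \cA^{(\om)}:=\operatorname{proj}_{c>0}\cA_c,
\]
and let $\cA$ stand for either of them. Multiplication by a fixed element is continuous on $\cA$. We use the difference quotients
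\[
 D_\la f:=\frac{f-f(\la)}{z-\la}=\sum_{k\ge1}a_k\sum_{j<k}\la^{k-1-j}z^j,
\]
which satisfy
\begin{equation}\label{Dla}
 \|D_\la f\|_b\le\sum_{k\ge1}k\,|a_k|\max\{1,|\la|\}^k\,e^{b\,\om(k)}.
\end{equation}

\begin{lemma}\label{lem:basic}
Let $f\in\cA$.
\begin{enumerate}
\item For $\la\in\ol\D$, $D_\la$ is a continuous operator on $\cA$. If $\phi\in\cA'$, then $\la\mapsto\phi(D_\la f)$ belongs to $H^\infty$.
\item If $\sup_\D|f|<1$, then $\sum_k f^k$ converges in $\cA$.
\item If $\theta$ is inner and $f\in\theta H^\infty$, then $f/\theta\in\cA$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $f\in\cA_c$ and $b<c$. Since $\log t=o(\om(t))$, \eqref{Dla} shows that the series for $D_\la f$ converges in $\cA_b$ uniformly on $\ol\D$, and that $\|D_\la f\|_b\le C\|f\|_c$.

(2) The characters of $\cA_c$ are the evaluations at points of $\ol\D$, because $\|z^k\|_c^{1/k}\to1$. So the spectral radius of $f$ is less than $1$ in every $\cA_c$ containing $f$.

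(3) The $k$-th Taylor coefficient of $f/\theta$ is the inner product in $H^2$ of $f$ with the unit vector $z^k\theta\in z^kH^2$. Its modulus is thus at most $\sum_{j\ge k}|a_j|\le\|f\|_c\,e^{-c\,\om(k)}$.
\end{proof}

\subsection{Inner factors and orders}

We refer to \cite[Chapter II]{Garnett} for the canonical factorization of functions of bounded type and for the Smirnov class $N^+$. The inner factor of $f$ is denoted by $\theta_f$. If $H\in N^+$, then $\log^+|H|$ is integrable on $\T$ and is majorized in $\D$ by the Poisson integral of its boundary values.

If $f\in\cA$ and $\ord_\la f\ge k$, then $f=(z-\la)^kD_\la^kf$, and $D_\la^kf$ vanishes at $\la$ if and only if $\ord_\la f>k$. The right-hand side of \eqref{standard} is a closed ideal containing $I$.

\subsection{Notation for the half-plane}

We often substitute $z=e^{i\ta}$, so that the upper half-plane corresponds to $\D\setminus\{0\}$ and the lower one to the exterior of the disc. The open disc with center $\ta$ and radius $r$ is $B(\ta,r)$. For $u\ge0$ on $\R$ we set
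\[
 \cP u(x+iy):=\frac1\pi\int_\R\frac{y\,u(s)}{(s-x)^2+y^2}\,ds,\qquad y>0.
\]
For $2\pi$-periodic $u$ this is the Poisson integral for the disc, evaluated at $e^{i(x+iy)}$.

\section{More on weight functions and Taylor polynomials}\label{sec:more}

\subsection{The conjugate and the counting function}

\begin{definition}
For $y>0$ let
\[
 \os(y):=\max_{s\ge0}\big(\om(s)-sy\big),
\]
and let $N(y)$ be the largest $s$ at which the maximum is attained.
\end{definition}

\begin{lemma}\label{lem:star}
We have:
\begin{enumerate}
\item $\os$ is continuous and decreasing, and $\log(1/y)=o(\os(y))$ as $y\to0$.
\item $sy\le\om(s)$ for $s\le N(y)$, and $\om(s)\ge\os(y)$ for $s\ge N(y)$.
\item There is $y_1>0$ such that, for $0<t\le y\le y_1$,
\[
 \os(y/2)\le K\os(y)\quad\text{and}\quad \os(t)\le K(y/t)^\be\,\os(y).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The function $\os$ is convex and decreasing, and $\os(y)\ge\om(1/y)-1$.

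(2) The concave function $\om(s)-sy$ is non-negative at $0$ and at $N(y)$. Moreover, $\om(N(y))\ge\os(y)$.

(3) Let \eqref{K} hold for $t\ge t_0$. If $s\ge Kt_0$, then
\[
 \om(s)-\frac{sy}2\le\frac K2\Big(\om\Big(\frac sK\Big)-\frac sK\,y\Big)\le\frac K2\,\os(y).
\]
If $s\le Kt_0$, then the left-hand side is at most $\om(Kt_0)$, which is less than $K\os(y)$ for small $y$. This gives the first inequality, and the second follows by iteration.
\end{proof}

\subsection{Taylor polynomials adapted to the distance}

In the next two lemmas $g=\sum a_kz^k$ satisfies $\|g\|_1\le1$.

\begin{lemma}\label{lem:Taylor}
Let $0<\ep\le1/2$. There is $C_1=C_1(\om,\ep)$ such that, for every $y>0$, the polynomial $T:=\sum_{k\le N(4y)}a_kz^k$ satisfies
\begin{align}
 |T(\la)|&\le1 &&\text{for }|\la|\le e^{4y},\label{T1}\\
 \sup\nolimits_{\ol\D}|g-T|\le\|g-T\|_\ep&\le e^{-\os(4y)/2},\label{T2}\\
 \|D_\la T\|_\ep&\le C_1 &&\text{for }|\la|\le e^{y}.\label{T3}
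\end{align}
Moreover,
\begin{equation}\label{resolvent}
 \|(\la-z)^{-1}\|_\ep\le C_1\,e^{2\ep\,\os(t)}\qquad\text{for }|\la|=e^t,\ t>0.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:star}(2), $4ky\le\om(k)$ for $k\le N(4y)$ and $\om(k)\ge\os(4y)$ for $k>N(4y)$. This gives \eqref{T1} and \eqref{T2}. Together with \eqref{Dla} it shows that the left-hand side of \eqref{T3} is at most $\sup_kk\,e^{-\om(k)/4}<\infty$. Finally, $\ep\,\om(k)\le\ep\,\os(t)+kt/2$, so that
\[
 \|(\la-z)^{-1}\|_\ep=\sum_{k\ge0}e^{\ep\,\om(k)-(k+1)t}\le\frac2t\,e^{\ep\,\os(t)}.
\]
Now \eqref{resolvent} follows from Lemma~\ref{lem:star}(1).
\end{proof}

\begin{lemma}\label{lem:flat}
After decreasing $y_1=y_1(\om)$, the following holds. If $g$ vanishes to infinite order at $e^{ix_0}$ and $|x-x_0|\le y\le y_1$, then
\[
 |g(e^{ix})|\le e^{-\os(y)/2}.
\]
\end{lemma}

\begin{proof}
Let $N:=N(y)$, which tends to $\infty$ as $y\to0$. The function $\varphi(s):=\om(e^s)$ is convex, and $\varphi(s)-ye^s$ is maximal at $s=\log N$. Comparing one-sided derivatives, we see that $\varphi'(\log N)$ exists and equals $Ny$. Hence $Ny\to\infty$ as $y\to0$, since $\varphi(s)/s\to\infty$. The graph of $\varphi$ lies above its tangent, that is,
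\[
 k^{Ny}e^{-\om(k)}\le N^{Ny}e^{-\om(N)},\qquad k\ge1.
\]
Let $y$ be so small that $N\ge1$ and $p:=\lfloor Ny\rfloor\ge1$. Taylor's formula of order $p$ for $x\mapsto g(e^{ix})$ at $x_0$ gives
\[
 |g(e^{ix})|\le\frac{y^p}{p!}\sum_{k\ge1}|a_k|k^p\le N\,\frac{(Ny)^p}{p!}\,e^{-\om(N)}\le Ne^{-\os(y)}.
\]
We have $Ny/2\le\om(N)-Ny/2\le\os(y/2)\le K\os(y)$. By Lemma~\ref{lem:star}(1), it follows that $N\le e^{\os(y)/2}$ for small $y$.
\end{proof}

\section{Two sublinear estimates}\label{sec:sublinear}

This section involves neither the weight nor the ideal.

\subsection{A local estimate for subharmonic functions}

The point of the following lemma is that the exponent $q$ is less than $1$.

\begin{lemma}\label{lem:local}
Let $\be\ge1$ and $q:=\be/(1+\be)$. Let $w\ge0$ be continuous on $\ol B(0,1)$ and subharmonic in $B(0,1)$. Let $u\ge0$ be a measurable function on $\R$ with $u=w$ on $[-1,1]$ and $\mu:=\cP u(i)<\infty$. Suppose that, for $\ta\in B(0,1)$,
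\[
 w(\ta)\le\cP u(\ta)\ \text{ if }\Im\ta>0,\qquad w(\ta)\le|\Im\ta|^{-\be}\ \text{ if }\Im\ta<0.
\]
Then $w(\ta)\le C(1+\mu)^q$ for $|\ta|\le1/2$, $\Im\ta\le0$, where $C$ depends only on $\be$.
\end{lemma}

\begin{proof}
Let $\ta_0$ maximize $(1-|\ta|)^\be w(\ta)$ on the closed lower half-disc. We may assume that the maximum is positive. Put $r:=1-|\ta_0|$ and $m:=w(\ta_0)$. It suffices to prove $r^\be m\le C(1+\mu)^q$. Define $\eta\in(0,1)$ by $(1-\eta)^{-\be}=9/8$. By the choice of $\ta_0$,
\begin{equation}\label{nearmax}
 w(\ta)\le\tfrac98m\qquad\text{if }|\ta-\ta_0|\le\eta r\text{ and }\Im\ta\le0.
\end{equation}
Let $0<\si\le1$, and let $S$ be the circle with center $\ta_0$ and radius $\varrho:=\si\eta r/2$.

Consider $\ta\in S$ with $\Im\ta>0$; then $\Im\ta\le\varrho$. If $s\in\R$ and $|s-\ta_0|>\eta r$, then
\[
 |s-\ta|\ge\frac{|s-\ta_0|}2\quad\text{and}\quad|s-i|\le|s-\ta_0|+2\le\frac{3|s-\ta_0|}{\eta r},
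\]
and consequently
\[
 \frac{\Im\ta}{|s-\ta|^2}\le\frac{36\varrho}{\eta^2r^2}\cdot\frac1{1+s^2}=\frac{18\si}{\eta r}\cdot\frac1{1+s^2}.
\]
For the remaining $s$ we have $u(s)\le\frac98m$, by \eqref{nearmax}. Thus
\[
 w(\ta)\le\cP u(\ta)\le\frac98m+\frac{18\si\mu}{\eta r}.
\]
By \eqref{nearmax}, this bound for $w$ holds on all of $S$. On one third of $S$ we have $\Im\ta\le-\varrho/2$, and there $w\le(2/\varrho)^\be$. The sub-mean value inequality yields
\[
 m\le\frac34m+\frac{12\si\mu}{\eta r}+\Big(\frac4{\si\eta r}\Big)^\be.
\]
Since $r\le1\le\be$, we obtain $r^\be m\le C(\si\mu+\si^{-\be})$. Choose $\si=(1+\mu)^{-1/(1+\be)}$.
\end{proof}

\subsection{A comparison principle}

\begin{lemma}\label{lem:comparison}
Let $u\ge0$ and $U>0$ be $2\pi$-periodic and locally integrable. Let $0<q<1$ and $C>0$. Suppose that for almost every $x\in\R$ there is $y>0$ with
\[
 u(x)\le C\,U(x)\Big(1+\frac{\cP u(x+iy)}{\cP U(x+iy)}\Big)^q.
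\]
Then $u/U\in L^\infty(\R)$.
\end{lemma}

\begin{proof}
Let $\nu$ be the probability measure on $\R/2\pi\mathbb Z$ proportional to $U\,dx$. Then $\rho:=u/U\in L^1(\nu)$. Consider the centered maximal function
\[
 M\rho(x):=\sup_{0<r\le\pi}\frac{\int_{x-r}^{x+r}\rho\,U\,ds}{\int_{x-r}^{x+r}U\,ds}.
\]
By the Besicovitch covering theorem, $M$ is of weak type $(1,1)$ with respect to $\nu$; cf.\ \cite[Theorem 2.19]{Mattila}. As $M$ is a contraction on $L^\infty$, it is bounded on $L^p(\nu)$ for $p>1$, and its norm is at most some constant $C'$ for all $p\ge2$.

The Poisson kernel of the disc is even and decreasing on $[0,\pi]$. So it is a positive superposition of indicator functions of intervals $[-r,r]$, and $\cP u(x+iy)\le M\rho(x)\,\cP U(x+iy)$ for all $y>0$. Therefore
\begin{equation}\label{sublinear}
 \rho\le C(1+M\rho)^q\quad\text{almost everywhere.}
\end{equation}
The weak type estimate gives $M\rho\in L^s(\nu)$ for all $s<1$. By \eqref{sublinear}, $\rho\in L^p(\nu)$ for some $p>1$. Whenever $\rho\in L^p(\nu)$ with $p>1$, we have $M\rho\in L^p(\nu)$ and hence $\rho\in L^{p/q}(\nu)$. So $\rho\in L^p(\nu)$ for all finite $p$. For $p\ge2$, \eqref{sublinear} and Jensen's inequality give
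\[
 \|\rho\|_{L^p(\nu)}\le C\big(1+C'\|\rho\|_{L^p(\nu)}\big)^q.
\]
Since $q<1$, these norms are bounded independently of $p$. Let $p\to\infty$.
\end{proof}

\section{The synthesis theorem}\label{sec:synthesis}

Let $I$ be a non-zero closed ideal of $\cA$, let $g\ne0$ belong to the right-hand side of \eqref{standard}, and let $\phi\in\cA'$ vanish on $I$. By the Hahn--Banach theorem, Theorem~\ref{main} follows once we show that
\begin{equation}\label{goal}
 \phi(g)=0.
\end{equation}
The proof has three parts. The assumptions on the inner factor and the zeros of $g$ enter only in Section~\ref{sec:prelimI}. The Taylor polynomials are used in Section~\ref{sec:prelimII}, and the sublinear estimates in Section~\ref{sec:proof}.

\subsection{Preliminaries, I}\label{sec:prelimI}

Let
\[
 E:=\{\ze\in\T:\ord_\ze g=\infty\}.
\]
This is a compact set of length zero, since $g\ne0$. For $|\la|>1$ we define
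\begin{equation}\label{H}
 H(\la):=\phi\Big(\frac g{\la-z}\Big)=\sum_{k\ge0}\frac{\phi(z^kg)}{\la^{k+1}}.
\end{equation}

\begin{lemma}\label{lem:H}
The function $H$ extends holomorphically to $\C\setminus E$, and $H|_\D\in N^+$.
\end{lemma}

\begin{proof}
Consider the ideal $J:=\{f\in\cA:fg\in I\}$, which contains $I$. Let $\la\in\ol\D\setminus E$ and $k:=\ord_\la I$. Then $k\le\ord_\la g<\infty$; for $\la\in\D$ this is a consequence of $g\in\theta_IH^\infty$. Choose $f_0\in I$ with $\ord_\la f_0=k$ and put $f:=D_\la^kf_0$. Then $f(\la)\ne0$ and $fg=f_0\,D_\la^kg\in I$. So $f\in J$, and $r_\la:=D_\la f/f(\la)$ satisfies
\begin{equation}\label{inverse}
 (\la-z)\,r_\la-1\in J.
\end{equation}
For $|\la|>1$, \eqref{inverse} holds with $r_\la=(\la-z)^{-1}\in\cA$. Since \eqref{inverse} determines $r_\la$ modulo $J$, the formula $H(\la):=\phi(g\,r_\la)$ defines an extension of \eqref{H} to $\C\setminus E$. For $\la$ close to $\la_0\in\C\setminus E$ we may take
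\[
 r_\la=\frac{r_{\la_0}}{1+(\la-\la_0)r_{\la_0}}=\sum_{k\ge0}(\la_0-\la)^k\,r_{\la_0}^{k+1},
\]
by Lemma~\ref{lem:basic}(2). Hence $H$ is holomorphic.

For $f\in\cA$ put $\Psi_f(\la):=\phi(D_\la f)$, so that $\Psi_f\in H^\infty$. Let $f\in I\setminus\{0\}$. At all $\la\in\D$ with $f(\la)\ne0$ we have $f(\la)H(\la)=\phi(g\,D_\la f)$. The identity
\[
 g\,D_\la f=f\,D_\la g+g(\la)\,D_\la f-f(\la)\,D_\la g
\]
and $f\,D_\la g\in I$ imply $f\,(H+\Psi_g)=g\,\Psi_f$ on $\D$. So the meromorphic function $\Phi:=(H+\Psi_g)/g$ satisfies $f\Phi\in H^\infty$ for every $f\in I$. If $\Phi\ne0$, write $\Phi=O\,\theta_1/\theta_2$ with $O$ outer and with coprime inner functions $\theta_1,\theta_2$. Then $\theta_2$ divides $\theta_f$ for every non-zero $f\in I$. Hence it divides $\theta_I$, and therefore $\theta_g$. It follows that $H=g\Phi-\Psi_g\in N^+$.
\end{proof}

\subsection{Preliminaries, II}\label{sec:prelimII}

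We fix the constants
\begin{equation}\label{constants}
 \ga:=\frac1{8K^2},\qquad \de:=2^{-15},\qquad \ep:=\frac{\ga\,\de^\be}{48K},
\end{equation}
which depend only on $K$. There is $c>0$ such that $g\in\cA_c$ and $\phi$ is continuous with respect to $\|\cdot\|_{\ep c}$. Indeed, in the Roumieu case any $c$ with $g\in\cA_c$ will do, and in the Beurling case any sufficiently large $c$. From here on the two cases are treated alike. We replace $\om$ by $c\,\om$, which changes neither $\cA$ nor $K$. Next we choose $0<y_0\le y_1/4$ with $\ga\,\os(y_0)\ge24$. Multiplying $g$ and $\phi$ by positive constants, we may assume that
\begin{equation}\label{normal}
 \|g\|_1\le e^{-\os(y_0)}\quad\text{and}\quad|\phi(f)|\le\|f\|_\ep\ \text{ for }f\in\cA\cap\cA_\ep.
\end{equation}
Put
\[
 U(x):=-\log|g(e^{ix})|,\qquad V:=\cP U.
\]
Then $U$ is periodic and locally integrable, $U\ge\os(y_0)$, $V\ge\os(y_0)$, and
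\begin{equation}\label{gV}
 |g(e^{i\ta})|\le e^{-V(\ta)},\qquad\Im\ta>0.
\end{equation}
Let $C_1$ be the constant of Lemma~\ref{lem:Taylor}, and choose $C_0\ge3C_1$ such that $|H(\la)|\le C_0$ for $|\la|\ge e^{y_0}$. The function
\[
 w(\ta):=\log^+\big(|H(e^{i\ta})|/C_0\big)
\]
is continuous and subharmonic off the closed null set $\tilde E:=\{x\in\R:e^{ix}\in E\}$. Let $u$ be its restriction to $\R\setminus\tilde E$. By Lemma~\ref{lem:H}, $u$ is locally integrable and
\begin{equation}\label{wW}
 w\le\cP u\quad\text{in the upper half-plane.}
\end{equation}

\begin{definition}
A scale $y\in(0,y_0]$ is \emph{admissible} at $x\in\R$ if $V(x+iy)\ge\ga\,\os(y)$.
\end{definition}

At an admissible scale, the smallness of $g$ inside the disc is carried across the circle by the Taylor polynomial.

\begin{lemma}\label{lem:admissible}
Let $y$ be admissible at $x$. Then:
\begin{enumerate}
\item $U(x)\ge\frac\ga{48}\os(y)$, and $V(x+it)\ge\frac\ga{48}\os(y)$ for $0<t\le y$.
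\item If $s-it\in\ol B(x,y)$ and $t>0$, then $w(s-it)\le(y/t)^\be\,\os(y)$. If in addition $t\ge\de y$, then $w(s-it)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Abbreviate $a:=\ga\,\os(y)$, so that $a\ge24$. Let $T$ be the polynomial of Lemma~\ref{lem:Taylor}. Since $\os(4y)\ge K^{-2}\os(y)=8a$, \eqref{T2} gives
\begin{equation}\label{error}
 \sup\nolimits_{\ol\D}|g-T|\le\|g-T\|_\ep\le e^{-4a}.
\end{equation}
By Harnack's inequality, $V\ge a/3$ on $\ol B(x+iy,y/2)$. On this disc, \eqref{gV} and \eqref{error} imply $|T(e^{i\ta})|\le2e^{-a/3}\le e^{-a/4}$. On $\ol B(x+iy,5y)$ we have $|T(e^{i\ta})|\le1$, by \eqref{T1}. We apply Hadamard's three circles theorem with the radii $y/2$, $2y$, $5y$. As $\log(5/2)/\log10>1/3$, it yields
\begin{equation}\label{Tsmall}
 |T(e^{i\ta})|\le e^{-a/12}\qquad\text{for }\ta\in\ol B(x,y)\subseteq\ol B(x+iy,2y).
\end{equation}

(1) By \eqref{error} and \eqref{Tsmall}, $U\ge a/12-\log2\ge a/24$ on $[x-y,x+y]$. For $t\le y$ this interval has harmonic measure at least $1/2$ at $x+it$.

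(2) Let $\la:=e^{i(s-it)}$, so that $|\la|=e^t\le e^y$. We decompose
\[
 \frac g{\la-z}=\frac{g-T+T(\la)}{\la-z}-D_\la T.
\]
By \eqref{normal}, \eqref{T3}, \eqref{resolvent}, \eqref{error}, and \eqref{Tsmall},
\[
 |H(\la)|\le C_1+2C_1\exp\big(2\ep\,\os(t)-a/12\big).
\]
With Lemma~\ref{lem:star}(3) we conclude that
\[
 w(s-it)\le\os(y)\,\Big(2\ep K\Big(\frac yt\Big)^\be-\frac\ga{12}\Big)^+.
\]
Both assertions follow, since $2\ep K=\ga\de^\be/24$ by \eqref{constants}.
\end{proof}

\begin{definition}
The \emph{critical scale} at $x\in\R$ is
\[
 R(x):=\sup\big\{y\in(0,y_0]:V(x+iy)\le\ga\,\os(y)\big\},\qquad\sup\emptyset:=0.
\]
\end{definition}

\begin{lemma}\label{lem:critical}
Let $x\in\R$ and $R:=R(x)$. Then:
\begin{enumerate}
\item $R>0$ if $g(e^{ix})\ne0$, and hence for almost every $x$.
\item If $R>0$, then $V(x+iR)=\ga\,\os(R)$ and $\ol B(x,R)\cap\tilde E=\emptyset$.
\item $w(x-it)=0$ for all $t>0$ with $t\ge\de R$.
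\end{enumerate}
\end{lemma}

\begin{proof}
(1) As $y\to0$, we have $V(x+iy)\to U(x)<\infty$ and $\os(y)\to\infty$.

(2) Since $V(x+iy_0)>\ga\,\os(y_0)$, continuity gives $R<y_0$ and $V(x+iR)=\ga\,\os(R)$. If $[x-R,x+R]$ contained a point of $\tilde E$, then Lemma~\ref{lem:flat} would give $U\ge\os(2R)/2$ on this interval. That leads to the contradiction
\[
 V(x+iR)\ge\frac{\os(2R)}4\ge\frac{\os(R)}{4K}>\ga\,\os(R).
\]

(3) Every positive $y\in[R,y_0]$ is admissible at $x$. For $t\le y_0$ apply Lemma~\ref{lem:admissible}(2) with $y=\max\{t,R\}$. For $t\ge y_0$ use the choice of $C_0$.
\end{proof}

\subsection{The synthesis theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We extend $V$ to the lower half-plane by $V(x-iy):=V(x+iy)$ and put
\[
 L:=\sup_{\ta\in\C\setminus\R}\frac{w(\ta)}{V(\ta)}.
\]

\begin{claim*}
$L<\infty$.
\end{claim*}

\noindent\emph{Proof of the claim.}
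Let $x\in\R$ with $R:=R(x)>0$. By Lemma~\ref{lem:critical}(2), $R$ is admissible at $x$, and $w$ is continuous and subharmonic near $\ol B(x,R)$. In view of \eqref{wW} and Lemma~\ref{lem:admissible}(2), we may apply Lemma~\ref{lem:local} to $\ta\mapsto w(x+R\ta)/\os(R)$, with
\[
 \mu=\frac{\cP u(x+iR)}{\os(R)}=\ga\,\frac{\cP u(x+iR)}{V(x+iR)}.
\]
We obtain a constant $C=C(\be)$ such that
\begin{equation}\label{key}
 w(x-it)\le C\,\os(R)\Big(1+\frac{\cP u(x+iR)}{V(x+iR)}\Big)^q,\qquad0\le t\le R/2.
\end{equation}
By Lemma~\ref{lem:admissible}(1), $\os(R)\le48\,U(x)/\ga$. So \eqref{key} for $t=0$ and Lemma~\ref{lem:critical}(1) show that the hypothesis of Lemma~\ref{lem:comparison} holds. Thus $u\le L_0U$ almost everywhere, for some constant $L_0$. In the upper half-plane this gives
\[
 w\le\cP u\le L_0V.
\]
Consider a point $x-it$ with $t>0$. If $t\ge\de R(x)$, then $w(x-it)=0$ by Lemma~\ref{lem:critical}(3). Otherwise \eqref{key} and Lemma~\ref{lem:admissible}(1) yield
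\[
 w(x-it)\le C(1+L_0)^q\,\os(R(x))\le\frac{48\,C}\ga\,(1+L_0)^q\,V(x-it).
\]
The claim is proved.

\medskip
\noindent\emph{End of proof.}
We show that $L\le L/2$. Let again $R:=R(x)>0$. For $0<t\le R$, the semigroup property of the Poisson kernel and the fact that $y\mapsto V(x+iy)/y$ is decreasing give
\[
 \frac1{2\pi R}\int_{x-R}^{x+R}V(s+it)\,ds\le V\big(x+i(t+R)\big)\le2\,V(x+iR)=2\ga\,\os(R).
\]
So the area integral of $V$ over $B(x,R)$ is at most $8\pi R^2\ga\,\os(R)$. The sub-mean value inequality on discs of radius $R/2$ implies
\begin{equation}\label{crude}
 w\le32\,L\ga\,\os(R)\quad\text{on }B(x,R/2).
\end{equation}
Let $\Delta$ be the upper half of the disc $B(x-i\de R,R/4)$. Its closure lies in $B(x,R/2)$, and $w$ vanishes on its diameter, by Lemma~\ref{lem:admissible}(2). At height $h$ above the center, the semicircle has harmonic measure $\frac4\pi\arctan(4h/R)$ in $\Delta$. This is at most $8\de$ for $h\le\de R$. So \eqref{crude} and the maximum principle give
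\[
 w(x-it)\le2^8\de\,L\ga\,\os(R),\qquad0\le t\le\de R.
\]
We have $48\cdot2^8\de\le1/2$. Hence, by Lemma~\ref{lem:admissible}(1),
\[
 u(x)\le\tfrac12L\,U(x)\quad\text{and}\quad w(x-it)\le\tfrac12L\,V(x-it)\ \text{ for }0<t\le\de R.
\]
The first inequality holds for almost every $x$, so $w\le\frac12LV$ in the upper half-plane, by \eqref{wW}. The second one and Lemma~\ref{lem:critical}(3) give the same estimate in the lower half-plane. Thus $L\le L/2$, and the claim forces $L=0$.

It follows that $|H|\le C_0$ on $\C\setminus E$. Compact sets of length zero are removable for bounded holomorphic functions, by Painlev\'e's theorem. So $H$ is constant, and $H=0$ because it vanishes at infinity. The first coefficient in \eqref{H} gives \eqref{goal}.
\end{proof}

\subsection{Generators}

\begin{corollary}\label{cor:principal}
Let $f,g\in\cA$ and $f\ne0$. Then $g\in\ol{f\cA}$ if and only if $g\in\theta_fH^\infty$ and $\ord_\ze g\ge\ord_\ze f$ for all $\ze\in\T$. In particular, $g\in\ol{f\cA}$ whenever $|g|\le C|f|$ on $\D$.
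\end{corollary}

\begin{proof}
The closed ideal $\ol{f\cA}$ has the same inner factor and the same orders as $f$. Apply Theorem~\ref{main}.
\end{proof}

\begin{corollary}\label{cor:single}
Every closed ideal of $\cA^{(\om)}$ is the closure of a principal ideal.
\end{corollary}

\begin{proof}
Let $I\ne0$ be a closed ideal; it is a Fr\'echet space. Let $\ze\in\T$ with $k:=\ord_\ze I<\infty$, and choose $f_\ze\in I$ of order $k$ at $\ze$. Let $\Gamma_\ze\subseteq\T$ be a closed arc, with $\ze$ in its interior, on which $D_\ze^kf_\ze$ has no zero. The set
\[
 O_\ze:=\{f\in I:D_\ze^kf\text{ has no zero on }\Gamma_\ze\}
\]
is open in $I$. It is also dense. Indeed, for $f\in I$ we have $f-tf_\ze\in O_\ze$ unless $t\in\C$ lies on the smooth curve $(D_\ze^kf/D_\ze^kf_\ze)(\Gamma_\ze)$, which has area zero. Every $f\in O_\ze$ has the same orders as $I$ on $\Gamma_\ze$.

Countably many arcs $\Gamma_\ze$ cover the set where $\ord I<\infty$. By Baire's theorem, some $f\in I$ has the same orders as $I$ at all points of $\T$. By Lemma~\ref{lem:basic}(3), $f_*:=f\theta_I/\theta_f$ belongs to $\cA^{(\om)}$. Its inner factor is $\theta_I$. Its orders on $\T$ are those of $f$, since they are determined by the modulus on $\T$. By Theorem~\ref{main} and Corollary~\ref{cor:principal}, $I$ is the closure of $f_*\cA^{(\om)}$.
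\end{proof}

\subsection{The synthesis theorem for Denjoy--Carleman classes}

Let $M=(M_p)$ be a positive sequence with $M_0=1\le M_1$ such that $\mu_p:=M_p/M_{p-1}$ is increasing. Let $\cA^{\{M\}}$, respectively $\cA^{(M)}$, be the algebra of all $f\in A^\infty$ such that, for some, respectively all, $h>0$, there is $C$ with
\begin{equation}\label{DC}
 |f^{(p)}(z)|\le Ch^pM_p,\qquad z\in\D,\ p\in\N.
\end{equation}
Both carry their natural locally convex topologies.

\begin{theorem}\label{thm:sequences}
Suppose that there is $C\ge1$ such that, for all $j,p\ge1$,
\[
 M_{j+p}\le C^{j+p}M_jM_p\quad\text{and}\quad\sum_{\ell\ge p}\frac1{\mu_\ell}\le C\,\frac p{\mu_p}.
\]
Then every non-zero closed ideal of $\cA^{\{M\}}$ and of $\cA^{(M)}$ is standard. In particular, this holds for $\cA^{\{s\}}$ and $\cA^{(s)}$, for all $s>1$.
\end{theorem}

\begin{proof}
Under these assumptions, $\om_M(t):=\sup_p\log(t^p/M_p)$ is a strong weight function, and $2\om_M(t)\le\om_M(Bt)+B$ for some $B\ge1$; see \cite[Propositions 3.6 and 4.4]{Komatsu73} and \cite{BMM07}. So the families $(\om_M(k/h))_{h>0}$ and $(c\,\om_M(k))_{c>0}$ interlace at both ends, up to additive constants.

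If $f=\sum a_kz^k$ satisfies \eqref{DC}, then Cauchy's inequalities give $(k/e)^p|a_k|\le Ch^pM_p$ for $p\le k$. Since $\mu_p/p\to\infty$, the supremum defining $\om_M(k/(eh))$ is attained at some $p\le k$ when $k$ is large. For such $k$ we get $|a_k|\le C\exp(-\om_M(k/(eh)))$. Conversely,
\[
 |f^{(p)}(z)|\le\sum_k|a_k|k^p\le h^pM_p\sum_k|a_k|\,e^{\om_M(k/h)}.
\]
Hence $\cA^{\{M\}}=\cA^{\{\om_M\}}$ and $\cA^{(M)}=\cA^{(\om_M)}$ as locally convex algebras, and Theorem~\ref{main} applies. The sequence $M_p=p!^s$ satisfies the assumptions.
\end{proof}

\begin{remark}
Apart from the reduction to concave weights, condition \eqref{strong} was used only through Lemma~\ref{lem:star}(3), whose exponent $\be$ is responsible for $q<1$. We do not know whether Theorem~\ref{main} holds for all concave weight functions, nor whether Corollary~\ref{cor:single} holds in the Roumieu case.
\end{remark}

\end{document}
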